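\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\def\ep{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal scales for zeroes of power series]{Optimal local scales for the zeroes of power series with random and pseudo-random multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benatar, Borichev and Sodin proved that the zeroes of $\sum\xi(n)a(n)z^n$ are locally equidistributed for smooth $a$ and six families of multipliers $\xi$, and left the true scales open. We lower the scale for all six families and determine it for five. In units of the mean spacing of the zeroes, and with $\sigma$ the variance of the central terms, the optimal scale is $1$ for the Golay--Rudin--Shapiro sequence and for $e(\alpha n^2)$ with badly approximable $\alpha$; it is $(\log\sigma)^{1/4}$ for random multiplicative sequences and for centred IID sequences with more than four moments; and it is $(\log\sigma)^{1/2}$ for the Thue--Morse sequence when $a$ is analytic. For the square-free integers we improve the exponent $2/21$ to $1/3$.
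\end{abstract}

\maketitle

\section{Introduction and main results}

How small can a region be and still receive its fair share of the zeroes of
\[
F(z)=\sum_{n\ge0}\xi(n)a(n)z^n\,?
\]
Here $a$ is a regular positive sequence and $\xi$ is a sequence of oscillating multipliers. The study of such series goes back to Littlewood and Offord~\cite{LO} for random $\xi$, and to Nassif~\cite{Nassif} for a quadratic phase. Angular equidistribution of the zeroes was obtained for wide classes of $\xi$ in~\cite{EO,BNS}. Benatar, Borichev and Sodin~\cite{BBS} passed to local scales and treated six families of multipliers. They pointed out that it was unknown whether their estimates have the right order. We answer this question for five of the families and improve the estimate for the sixth.

\subsection{Smooth coefficients}
We keep the setting of~\cite{BBS}. Let $a(n)=\exp[-\int_0^n\varphi]$, where $\varphi$ is an unbounded increasing concave $C^2$-function, $\varphi(0)=0$, and
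\begin{equation}\label{reg}
\varphi'(t)=t^{-1+o(1)},\qquad|\varphi''(t)|\le t^{-2+o(1)},\qquad t\to\infty .
\end{equation}
This follows, by integrating $(1/\varphi')'$, from the hypothesis $(\varphi')^{2+\ep}\lesssim_\ep|\varphi''|\lesssim_\ep(\varphi')^{2-\ep}$ under which the main results of~\cite[Section~1]{BBS} are stated. (The body of that paper allows somewhat rougher $\varphi$, which we do not consider.) Adding a constant to $\varphi$ only dilates $z$, so $a(n)=(n!)^{-s}$, $s>0$, is covered.

With $\psi=\varphi^{-1}$ and $R\ge1$, put
\[
\nu=\psi(\log R),\qquad\sigma=\psi'(\log R),\qquad V(R)=\int_0^{\log R}\psi ,
\]
and let $V=0$ on $[0,1]$. Then $\sigma=\nu^{1+o(1)}$. The reference measure $\gamma=\frac1{2\pi}\Delta V(|z|)$ has density $\sigma/(2\pi R^2)$, so the expected spacing of the zeroes is $R/\sqrt\sigma$.

\subsection{Scales of equidistribution}
Let $L=(\log\sigma)^b$ with $b\ge0$, or $L=\sigma^b$ with $0<b<\frac12$. Let $\rho$ be a positive radial $C^1$-function equal to $RL/\sqrt\sigma$ for large $R$. Denote by $d_\rho$ the distance defined by the metric $|{\rm d}z|/\rho$, by $X_{+\tau}$ the $\tau$-neighbourhood of $X$ in this distance, and by $n_F$ the counting measure of the zeroes of $F$.

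\begin{definition}
The zeroes of $F$ are \emph{equidistributed at scale $L$} if, for some $C,\tau$ and all compact sets $K\subset\bC$,
\[
|n_F(K)-\gamma(K)|\le C\gamma((\partial K)_{+\tau}).
\]
The scale $L$ is \emph{optimal} if, in addition, there are disks $D_j\to\infty$ of radii $\simeq\rho$ with $|n_F(D_j)-\gamma(D_j)|\gtrsim\gamma(D_j)$.
\end{definition}

The first property is the $(\gamma,\rho)$-equidistribution of~\cite{BBS}. The second rules it out for every gauge which is $o(\rho)$. It holds automatically when $L=1$, since $n_F$ is integer-valued.

\subsection{Main results}
The table compares the scales $L$. The precise hypotheses follow it.

\begin{center}
\begin{tabular}{l|c|c|c}
$\xi$ & \cite{BBS} & this paper & optimal\\ \hline
centred IID & $(\log\sigma)^{1/2}$ & $(\log\sigma)^{1/4}$ & yes\\
$e(\alpha n^2)$, $\alpha$ badly approximable & $(\log\sigma)^{1/2}$ & $1$ & yes\\
random multiplicative & $\sigma^{1/3+\ep}$ & $(\log\sigma)^{1/4}$ & yes\\
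Golay--Rudin--Shapiro & $\sigma^{1/6+\ep}$ & $1$ & yes\\
square-free & $\sigma^{17/42+\ep}$ & $\sigma^{1/6+\ep}$ & open\\
Thue--Morse, analytic $\varphi$ & $\sigma^{1/2}e^{-c\sqrt{\log\sigma}}$ & $(\log\sigma)^{1/2}$ & yes
\end{tabular}
\end{center}

\subsubsection{IID sequences}

\begin{theorem}\label{T:iid}
Let $\xi$ be a non-degenerate complex IID sequence of finite variance.

{\rm(i)} If $\bE\xi(0)=0$ and $\bE|\xi(0)|^p<\infty$ for some $p>4$, then a.s.\ the optimal scale is $(\log\sigma)^{1/4}$. Moreover, a.s.\ there are zero-free disks of radii $\simeq\rho$ tending to infinity.

{\rm(ii)} If $\bE\xi(0)\ne0$, or if $\bE|\xi(0)|^p=\infty$ for some $p<4$, then a.s.\ there are zero-free disks of radii $\simeq R\sqrt{\log\sigma/\sigma}$ tending to infinity.
\end{theorem}

Thus, in case (ii) the scale of~\cite[Theorem~1]{BBS} is optimal. For Gaussian $\xi$ and $a(n)=(n!)^{-1/2}$, the exponent $\frac14$ reflects known hole and transportation estimates~\cite{ST3,NSV}, and the zero-free disks were found in~\cite[Theorem~2]{BBS}. Part (i) supplies the Rademacher and Steinhaus examples asked for there.

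\subsubsection{Quadratic phases}

\begin{theorem}\label{T:quad}
Let $\xi(n)=e(\alpha n^2)$, where $\|q\alpha\|\gtrsim q^{-1}(\log q)^{-\kappa}$ for $q\ge2$, with some $\kappa\ge0$. Then the zeroes are equidistributed at scale $(\log\sigma)^{\kappa/2}$. For $\kappa=0$ this is optimal.
\end{theorem}

The exponent in~\cite{BBS} is $(\kappa+1)/2$. For Nassif's function, where $\alpha=\sqrt2$, finer information is available~\cite{Nassif,Tims}.

\subsubsection{Random multiplicative sequences}
Let $X_p$ be symmetric unimodular IID variables indexed by the primes. Let $\xi(n)=\prod_{p^j\|n}X_p^j$, either for all $n\ge1$, or for square-free $n$ with $\xi(n)=0$ otherwise.

\begin{theorem}\label{T:rmf}
For both sequences, the conclusions of Theorem~\ref{T:iid}{\rm(i)} hold.
\end{theorem}

\subsubsection{The Golay--Rudin--Shapiro sequence}
Here $\xi(n)=(-1)^{\tau(n)}$, where $\tau(n)$ counts the occurrences of the block $11$ in the binary expansion of $n$.

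\begin{theorem}\label{T:grs}
For this sequence the optimal scale is $1$.
\end{theorem}

\subsubsection{The square-free integers}

\begin{theorem}\label{T:sf}
Let $\xi=\mu^2$, where $\mu$ is the M\"obius function. Then the zeroes are equidistributed with $\rho=R\sigma^{-c}$ for every $0<c<\frac13$. There are zero-free disks of radii $\simeq R\sqrt{\log\sigma/\sigma}$ tending to infinity.
\end{theorem}

The range in~\cite{BBS} is $c<\frac2{21}$. This is the family for which we do not find the optimal scale. We expect it to be $(\log\sigma)^{1/2}$.

\subsubsection{The Thue--Morse sequence}
Now $\xi(n)$ is $-1$ raised to the sum of the binary digits of $n$. We call $\varphi$ \emph{analytic} if it extends analytically to a sector $\{|t|>t_0,\ |\arg t|<\ep_0\}$ in which $|\varphi''(t)|\le|t|^{-2+o(1)}$. This is the case for $a(n)=(n!)^{-s}$.

\begin{theorem}\label{T:tm}
Let $\xi$ be the Thue--Morse sequence.

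{\rm(i)} If $\varphi$ is analytic, then the optimal scale is $(\log\sigma)^{1/2}$.

{\rm(ii)} There is a $C^\infty$-function $\varphi$, with $\varphi'\simeq t^{-1}$ and $-\varphi''\simeq t^{-2}$ for large $t$, such that $F$ has zero-free disks of radii $Re^{-C\sqrt{\log\sigma}}$ tending to infinity.
\end{theorem}

So the gauge $Re^{-c\sqrt{\log\sigma}}$ of~\cite{BBS} is best possible, up to the value of $c$, in the class considered there. For the classical coefficients it is very far from the truth.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$, $\widehat g(\omega)=\int g(x)e(-x\omega)\dd x$, and $\|t\|={\rm dist}(t,\bZ)$. The signs $\lesssim,\gtrsim,\simeq$ hide positive constants. The radius $R$ is always large, and $o(1)$ refers to $R\to\infty$. Plane integrals are taken with respect to area.

\section{The reader's guide}

In~\cite{BBS}, the function $u=\log|F|-V$ is compared with $0$, and lower bounds for $|F|$ mostly come from binary correlations. The first step costs a factor $\sqrt{\log\sigma}$, and the second often costs a power of $\sigma$.

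In Section~\ref{S:sub} we compare the maximum of $u$ on a disk with its maximum on a larger concentric disk instead. Section~\ref{S:weyl} contains the passage to exponential sums. The two random families are treated together in Section~\ref{S:rand}. There we bound the probability that $F$ is small at $\sqrt{\log\sigma}$ nearby points at once, and prove a moment bound for multiplicative sums over short intervals. The deterministic sequences occupy Sections~\ref{S:leb} and~\ref{S:sing}. No correlation estimates are used.

\section{A doubling criterion}\label{S:sub}

Let $D_z$ be the disk with centre $z$ and radius $\rho(z)$. By~\eqref{reg}, $\sigma$, $L$ and $\rho$ change by factors $1+o(1)$ on any fixed dilate $BD_z$. The density of $\gamma$ there is $\simeq L^2/\rho^2$.

The next statement refines~\cite[Proposition~1]{BBS}. The use of $\nabla u$ to connect the two measures is due to Sodin and Tsirelson~\cite{ST}.

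\begin{proposition}\label{P:doub}
Suppose that there is $A\ge1$ such that, for every large $z$ and some real number $M_z$,
\[
\sup_{4AD_z}u\le M_z+O(L^2),\qquad\sup_{AD_z}u\ge M_z-O(L^2).
\]
Then the zeroes are equidistributed at scale $L$, and $\int_{AD_z}|u-M_z|\lesssim L^2\rho^2$.
\end{proposition}

\begin{proof}
We have $\Delta u=2\pi(n_F-\gamma)$. For large $C$, the function
\[
v(\zeta)=M_z+CL^2(17-|\zeta|^2)-u(z+A\rho(z)\zeta)
\]
is positive and superharmonic in $4\bD$, and $v(\zeta_0)\lesssim L^2$ for some $\zeta_0\in\bD$. Write $v$ as the sum of a non-negative harmonic function and a Green potential. By Harnack's inequality, the harmonic part and its gradient are $O(L^2)$ on $\bD$. The Green function of $4\bD$ satisfies
\[
\int_{\bD}\bigl(G(\cdot,\eta)+|\nabla G(\cdot,\eta)|\bigr)\lesssim4-|\eta|\lesssim G(\zeta_0,\eta).
\]
Hence $\int_\bD(v+|\nabla v|)\lesssim L^2$. This gives the last assertion, and also
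\begin{equation}\label{grad}
\int_{AD_z}|\nabla u|/\rho\lesssim\gamma(D_z).
\end{equation}

Given a compact set $K$, put $\Psi_+=(1-d_\rho(\cdot,K))_+$ and $\Psi_-=\min(1,d_\rho(\cdot,\bC\setminus K))$. These are compactly supported Lipschitz functions, and $\Psi_-\le1_K\le\Psi_+$. We have $|\nabla\Psi_\pm|\le1/\rho$. Outside $E=(\partial K)_{+1}$, both functions equal $1_K$ and their gradients vanish a.e. Testing $\Delta u$ against $\Psi_\pm$, we get
\[
|n_F(K)-\gamma(K)|\le\gamma(E)+\int_E|\nabla u|/\rho .
\]
Fix a large disk $D$ centred at the origin. Cover $E\setminus D$, with bounded multiplicity, by disks $AD_z$ with $z\in E\setminus D$. By~\eqref{grad}, this part of the integral is $\lesssim\gamma((\partial K)_{+3})$. The integral over $E\cap D$ is $O(1)$. If $E$ meets $D$, then $(\partial K)_{+\tau}\supset D$ for a fixed large $\tau$, so this part is admissible too.
\end{proof}

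Given $z=Re(\theta)$, we shall check the hypotheses on the boxes
\[
\cQ(r)=\{R'e(\theta')\colon|\nu(R')-\nu|\le r\sqrt\sigma,\ |\theta'-\theta|\le r/\sqrt\sigma\}.
\]
For fixed $B$, the box $\cQ(BL)$ lies between two disks with centre $z$ and radii $\simeq B\rho$. Our upper bounds will hold on $\cQ(BL)$ for every fixed $B$, so a lower bound on one such box suffices.

\section{Passing to exponential sums}\label{S:weyl}

Put $w_R(x)=\exp[x\log R-\int_0^x\varphi-V(R)]$ and
\[
f(R,\theta)=e^{-V(R)}F(Re(\theta))=\sum_{n\ge0}\xi(n)w_R(n)e(n\theta),
\]
so that $u=\log|f|$. The function $\log w_R$ is concave, with maximum $0$ at $\nu$. As in~\cite[Section~4]{BBS}, Taylor's formula and concavity give
\begin{align}
\log w_R(\nu+x)&=-x^2/(2\sigma)+O(\sigma^{-2+o(1)}|x|^3),&&|x|\lesssim\sigma^{3/5},\label{w1}\\
\log w_R(\nu+x)&\le-c\sigma^{-2/5}|x|,&&|x|\gtrsim\sigma^{3/5}.\label{w2}
\end{align}
In the analytic case, \eqref{w1} holds for complex $x$ as well.

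Let $\xi$ be bounded, and extend it to $\bZ$ (by zero, unless stated otherwise). Set
\[
W(t,\theta)=\sum_{n}\xi(n)e(n\theta)e^{-(n-t)^2/(2\sigma)},\qquad\sigma=\sigma(R).
\]
If $|\nu(R')-\nu|\le r\sqrt\sigma$ with $1\le r\le\sigma^{1/4}$, then $|1/\sigma(R')-1/\sigma|\le r\sigma^{-3/2+o(1)}$. Summing the errors termwise, we get, for all $\theta$,
\begin{equation}\label{fW}
f(R',\theta)=W(\nu(R'),\theta)+O(r\sigma^{o(1)}).
\end{equation}

We also record an elementary count. If $J\subset[x/2,2x]$ is an interval of length $H$ and $1\le D\le x^{1/3}$, then
\begin{equation}\label{sq}
\#\{(d,m)\colon d>D,\ d^2m\in J\}\lesssim H/D+x^{1/3}.
\end{equation}
Indeed, each $d\le x^{1/3}$ admits at most $H/d^2+1$ values of $m$. For $d>x^{1/3}$ we have $m\le2x^{1/3}$, and each $m$ admits $O(H/\sqrt{xm}+1)$ values of $d$. Since $\mu^2(n)=\sum_{d^2|n}\mu(d)$, it follows that
\begin{equation}\label{sq2}
\sum_{n\in J}\mu^2(n)=\frac{6H}{\pi^2}+O(Hx^{-1/3}+x^{1/3}).
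\end{equation}

\section{Random sequences}\label{S:rand}

Until Section~\ref{S:nec}, $\xi$ is as in Theorem~\ref{T:iid}(i), with variance $1$, or as in Theorem~\ref{T:rmf}. Put $L=(\log\sigma)^{1/4}$ and
\[
I=\{n\in\bZ\colon|n-\nu|\le\sqrt\sigma(\log\sigma)^{3/5}\}.
\]
A.s., $|\xi(n)|\lesssim n+1$. Hence the terms with $n\notin I$ contribute $O(\sigma^{-10})$ to $f$, and we omit them in the probability estimates.

In the multiplicative case, symmetry lets us write $X_p=\ep_pX_p'$, with independent uniform signs $\ep_p$ that are independent of the $X'_p$. We condition on all the $X_p'$, and write $\ep(n)=\prod_{p|n}\ep_p$ for square-free $n$.

\subsection{The upper bound}

\begin{proposition}\label{P:up}
There is a non-random $C$ such that a.s., for all large $R$,
\[
\max_\theta|f(R,\theta)|\le\sigma^{1/4}e^{C\sqrt{\log\sigma}}.
\]
\end{proposition}

For long multiplicative sums, Benatar, Nishry and Rodgers~\cite{BNR} obtained such a bound with $\sqrt{\log N\log\log N}$ in the exponent. We cannot afford the extra factor. To remove it, we charge each integer only for the large primes needed to identify it. The first lemma is a variant of Bonami's inequality~\cite{Bonami}.

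\begin{lemma}\label{L:hyp}
Let $\mathcal A$ be a finite set of square-free integers. For $n\in\mathcal A$, let $r(n)$ be the product of the $j(n)$ largest prime factors of $n$. Assume that, for each $n$, either $r(n)=n$ or $r(n)$ divides no other element of $\mathcal A$. Then, for $q\ge2$,
\[
\Bigl\|\sum_{n\in\mathcal A}c_n\ep(n)\Bigr\|_q^2\le\sum_{n\in\mathcal A}|c_n|^2q^{j(n)}.
\]
\end{lemma}

\begin{proof}
This is clear if $|\mathcal A|\le1$. Otherwise, let $p$ be the largest prime dividing an element of $\mathcal A$, and write the sum as $S_0+\ep_pS_1$. Bonami's two-point inequality reads $\|x+\ep_py\|_q^2\le|x|^2+(q-1)|y|^2$ for $x,y\in\bC$. Together with Minkowski's inequality, it gives
\[
\|S_0+\ep_pS_1\|_q^2\le\|S_0\|_q^2+q\|S_1\|_q^2 .
\]
If $p|n$, then $p|r(n)$, and the integers $n/p$ satisfy the hypothesis with $r(n)/p$ and $j(n)-1$. Induction on $p$ completes the proof.
\end{proof}

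\begin{lemma}\label{L:mom}
Let $J\subset[x,2x]$ be an interval of length $H\in[x^{2/5},x^{3/5}]$, and let $|c_n|\le1$. Then, for large $x$ and all $q\ge2$,
\[
\Bigl\|\sum_{n\in J}\mu^2(n)c_n\ep(n)\Bigr\|_q^2\le e^{Cq}H\log x .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:hyp} with the least $j(n)$ for which $r(n)>H$. Since $\sum_jq^{j+1}(C/j)^j\le e^{C'q}$, it suffices to show that, for $j\ge2$,
\[
\#\{n\in J\text{ square-free}\colon j(n)>j\}\le(C/j)^jH\log x .
\]
For such $n$, the product $d$ of its $j$ largest prime factors is at most $H$. Note that any integer $d\le H$ has at most $2H/d$ multiples in $J$. Put $y=x^{1/(4j)}$.

Suppose first that all the prime factors of $d$ exceed $y$. With $s=j/\log x$, the sum of $1/d$ over such $d$ is at most
\[
e^j\sum d^{-1-s}\le\frac{e^j}{j!}\Bigl(\sum_{p>y}p^{-1-s}\Bigr)^j\le(C/j)^j .
\]
Here we used $s\log y=\frac14$, and Mertens' estimate on each of the ranges $(y^{2^i},y^{2^{i+1}}]$.

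Otherwise $y\ge2$, and $n/d\ge x^{2/5}$ has only prime factors $\le y\le x^{1/8}$. Then $n/d$ has a divisor $d'\in[x^{1/4},x^{2/5}]$. We use Rankin's trick with $s=\log j/\log y$. By convexity, $p^s\le1+j\log p/\log y$ for $p\le y$. Hence
\[
\sum\frac1{d'}\le x^{-s/4}\prod_{p\le y}(1+p^{s-1})\lesssim j^{-j}e^{Cj}\log x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:up}]
As a function of $(\nu,\theta)$, $f$ a.s.\ has gradient $O(\nu^3)$. By a net of mesh $\simeq\nu^{-4}$ and the Borel--Cantelli lemma, it suffices to show that the bound fails at a given point with probability $O(\nu^{-10})$.

In the IID case, replace $\xi(n)$ by $0$ when $|\xi(n)|>n^{1/p}$. A.s.\ this changes finitely many terms. The new variables have means $O(n^{-3/4})$, and are bounded by $\sigma^{1/4}$ for $n\in I$. Bernstein's inequality gives the bound $C\sigma^{1/4}\log\sigma$ with the required probability.

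In the multiplicative case, split $I$ into $O(\log\sigma)$ intervals $J$ of length $H\simeq\sqrt\sigma$. Write $n=l^2m$ with $m$ square-free. Then $\xi(n)$ equals $\ep(m)$ times a fixed number of modulus at most $1$. For each $l\le\nu^{1/100}$, apply Lemma~\ref{L:mom} to the interval $J/l^2$ with $q=\sqrt{\log\nu}$. After summing over $l$, these terms have $L^q$-norm at most $\sqrt He^{Cq}$. By Markov's inequality, their sum exceeds $\sqrt He^{(C+20)q}$ with probability at most $\nu^{-20}$.

By~\eqref{sq}, there are $O(H\nu^{-1/100})$ terms with $l>\nu^{1/100}$, and each $m$ occurs in at most $\nu^{o(1)}$ of them. For fixed $q$, the number $q$ raised to the number of prime factors of $m$ is $\nu^{o(1)}$. So Lemma~\ref{L:hyp}, with $r(m)=m$, bounds the $L^q$-norm of their sum by $\sqrt H\nu^{-1/300}$. Taking $q=6000$, we see that this sum exceeds $\sqrt H$ with probability at most $\nu^{-20}$.
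\end{proof}

\subsection{Independent terms}
Conditioning on the small primes is standard for random multiplicative functions; see, for instance,~\cite{Hardy}. Chebyshev's argument makes it available in our short intervals.

\begin{lemma}\label{L:ind}
There is a non-random set $\cN\subset I$ with the following properties.

{\rm(a)} Every interval of length $H\ge\sqrt\sigma/L$ in the range of $I$ contains at least $H/10$ points of $\cN$.

{\rm(b)} After a suitable conditioning, the values $\xi(n)$, $n\in I\setminus\cN$, are fixed and bounded by $1$, while $\xi(n)=c_n\eta_n$ for $n\in\cN$. Here the $c_n$ are fixed and unimodular, and the $\eta_n$ are IID. Their law does not depend on $R$, and has mean $0$, variance $1$ and a finite fourth moment.
\end{lemma}

\begin{proof}
In the IID case, take $\cN=I$. In the multiplicative case, let $\cN$ consist of the square-free $n\in I$ whose largest prime factor $p(n)$ exceeds $|I|$. This prime divides no other element of $I$. Take $\eta_n=\ep_{p(n)}$, and condition on all the other signs. This gives (b).

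For an interval $J$ as in (a), we have $\sum_{n\in J}\log n=(1+o(1))H\log\nu$. The primes $p\le|I|$ contribute to this sum at most
\[
\sum_{p\le|I|}\Bigl(\frac{H\log p}{p-1}+\log2\nu\Bigr)=(\tfrac12+o(1))H\log\nu+O(|I|),
\]
and $|I|=o(H\log\nu)$. So at least $(\frac12-o(1))H$ elements of $J$ have a prime factor exceeding $|I|$. Now use~\eqref{sq2} and the inequality $\frac6{\pi^2}-\frac12>\frac1{10}$.
\end{proof}

\subsection{The lower bound}
Let $m=\lceil2\sqrt{\log\sigma}\,\rceil$ and $H=\lceil\sqrt{m\sigma}\,\rceil$.

\begin{lemma}\label{L:anti}
For a suitable constant $C$ and every $\theta$,
\[
\bP\Bigl[\,\max_{0\le j<m}|f(R,\theta+j/H)|\le\sigma^{1/4}e^{-Cm}\Bigr]\lesssim\sigma^{-4}.
\]
\end{lemma}

\begin{proof}
Let $\cN'=\cN\cap(\nu,\nu+H]$. Condition on everything except the $\eta_n$ with $n\in\cN'$. The vector of the $m$ values of $f$ equals $Y-Z$, where $Z\in\bC^m$ is fixed and
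\[
\langle Y,v\rangle=\sum_{n\in\cN'}\eta_n\beta_n(v),\qquad\beta_n(v)=c_nw_R(n)e(n\theta)\sum_{j<m}\bar v_je(jn/H).
\]

The Tur\'an--Nazarov inequality~\cite{Nazarov} says that a trigonometric polynomial $P$ with $m$ frequencies satisfies $\max|P|\le(C/|E|)^{m-1}\sup_E|P|$ for each $E\subset[0,1]$ of positive measure. Hence the set where $|\sum_j\bar v_je(jt)|\le e^{-Cm}|v|$ has measure at most $\frac1{40}$, if $C$ is large. This set consists of at most $m$ arcs, so it contains at most $H/20$ of the points $n/H$. Also, $w_R\ge e^{-m}$ on $\cN'$. By Lemma~\ref{L:ind}(a),
\[
\sum|\beta_n(v)|^2\ge\lambda|v|^2,\qquad\lambda=\sqrt\sigma e^{-C_1m}.
\]

Since $\eta_n$ is non-degenerate, there are $c>0$ and a unimodular $\omega$ such that
\[
|\bE e^{i\re(\eta_n\beta)}|\le e^{-c(\re\omega\beta)^2},\qquad|\beta|\le c .
\]
The real quadratic form $Q(v)=\sum(\re\omega\beta_n(v))^2$ satisfies $Q(v)+Q(iv)\ge\lambda|v|^2$. At least $m$ of its $2m$ eigenvalues are $\ge\lambda/2$. Otherwise, $Q(v)<\frac\lambda2|v|^2$ on a real subspace $E$ of dimension greater than $m$, and any non-zero $v\in E\cap iE$ gives a contradiction.

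We finish with Esseen's smoothing argument. Put $\delta=\sigma^{1/4}e^{-(C_1+2)m}$, and let $g$ be a standard Gaussian vector in $\bR^{2m}$. If $|g|\le\sigma^{1/8}$, then $|\beta_n(g)|/\delta\le c$. Therefore
\begin{multline*}
\bP[|Y-Z|\le\delta]\lesssim\bE e^{-|Y-Z|^2/(2\delta^2)}\le\bE_g\bigl|\bE_Ye^{i\re\langle Y,g\rangle/\delta}\bigr|\\
\le\bE_ge^{-cQ(g)/\delta^2}+\bP[|g|>\sigma^{1/8}]\le(c\lambda/\delta^2)^{-m/2}+e^{-\sigma^{1/5}}\lesssim e^{-m^2}.
\end{multline*}
Since $m^2\ge4\log\sigma$, the lemma follows.
\end{proof}

Apply Lemma~\ref{L:anti} at the points with integer $\nu$ and $\theta\in\nu^{-1}\bZ\cap[0,1)$. The probabilities are summable. Since $m/H\lesssim L/\sqrt\sigma$, a.s.\ every distant box $\cQ(CL)$ contains a point at which $u\ge\frac14\log\sigma-O(L^2)$. Propositions~\ref{P:doub} and~\ref{P:up}, with $M_z=\frac14\log\sigma$, now give the equidistribution in Theorems~\ref{T:iid}(i) and~\ref{T:rmf}.

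\subsection{Zero-free disks}
As in the Gaussian construction of~\cite{ST3}, we arrange for the constant term of a local Taylor expansion to dominate. Now let $m=\lfloor10^{-3}L^2\rfloor$ and $\delta=e^{-m}$. Let $h_k$ be the orthonormal Hermite functions. With $x_n=(n-\nu)/\sqrt\sigma$, set
\[
Y_k(\theta)=\sigma^{-1/4}\sum_{n\in I}\xi(n)e(n\theta)h_k(x_n),\qquad Y=(Y_0,\dots,Y_{m-1}),
\]
and let $e_0=(1,0,\dots,0)$.

\begin{lemma}\label{L:hole}
With probability $1-o(1)$, there is $\theta$ such that $|Y(\theta)-e_0|<\delta$.
\end{lemma}

\begin{proof}
Let $b_n=\sigma^{-1/4}(h_k(x_n))_{k<m}$, so that $|b_n|\le\sigma^{-1/4+o(1)}$. For a real unit vector $v$, the function $h=\sum v_kh_k$ satisfies $\|h\|_2=1$ and $\|h'\|_2^2+\|xh\|_2^2\le2m$. In particular, the integral of $h^2$ over $|x|>(\log\sigma)^{3/5}$ is $o(1)$. Split the remaining range into equal intervals of length $\ell\in[1/L,2/L]$. The upper and lower Riemann sums of $h^2$ differ by at most $2\ell\int|hh'|\le2\ell\sqrt{2m}<\frac15$. By Lemma~\ref{L:ind}(a),
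\begin{equation}\label{cov}
\tfrac1{20}\le\sum_{n\in\cN}\langle b_n,v\rangle^2\le\sum_{n\in I}\langle b_n,v\rangle^2\le2 .
\end{equation}

Condition as in Lemma~\ref{L:ind}(b). Then
\[
Y(\theta)=Y^0(\theta)+\sum_{n\in\cN}\eta_nc_ne(n\theta)b_n ,
\]
where $Y^0$ is fixed and $\int_0^1|Y^0|^2\le2m$. The Hermitian covariance of $Y(\theta)$ is controlled by~\eqref{cov}. Its pseudo-covariance is $\bE\eta^2\sum c_n^2e(2n\theta)b_nb_n^T$, whose mean square over $\theta$ is at most $\sum|b_n|^4=o(1)$. Thus, on a set of $\theta$ of measure at least $\frac13$, we have $|Y^0|^2\le4m$, and the covariance of $Y(\theta)$ as a vector in $\bR^{2m}$ has spectrum in $[\frac1{50},2]$. For these $\theta$, a Gaussian vector with the same mean and covariance lies within $\delta/2$ of $e_0$ with probability at least
\[
e^{-Cm}\pi^m(\delta/2)^{2m}/m!\ge e^{-3m^2}\ge\sigma^{-1/100}.
\]

Let $\Phi\colon\bC^m\to[0,1]$ equal $1$ within $\delta/2$ of $e_0$ and vanish at distances $\ge\delta$, with derivatives of orders $j\le3$ of norm $O(\delta^{-j})$. Put $Z=\int_0^1\Phi(Y(\theta))\dd\theta$. Replace the $\eta_n$ one at a time by Gaussian variables with the same real covariance (Lindeberg's method). This changes $\bE\Phi(Y(\theta))$ by
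\[
O\Bigl(\delta^{-3}\sum|b_n|^3\Bigr)\le\sigma^{-1/4+o(1)}.
\]
Hence $\bE Z\ge\frac14\sigma^{-1/100}$.

Replacing one $\eta_n$ by an independent copy $\eta_n'$ changes $Z$ by at most
\[
|\eta_n'-\eta_n|\,|b_n|\,|\alpha_n|+O(\delta^{-2}|\eta_n'-\eta_n|^2|b_n|^2),
\]
where $\alpha_n$ is the $n$th Fourier coefficient of $\theta\mapsto\nabla\Phi(Y(\theta))$. Bessel's inequality gives $\sum|\alpha_n|^2\lesssim\delta^{-2}$. The fourth moment gives $\bE\max_n|\eta_n'-\eta_n|^2\lesssim|I|^{1/2}$. By the Efron--Stein inequality, $\operatorname{Var}Z\le\sigma^{-1/4+o(1)}$. Therefore $\bP[Z=0]=o(1)$.
\end{proof}

Take $\theta$ from the lemma, and consider
\[
G(\zeta)=(\pi\sigma)^{-1/4}e^{-\zeta^2/2}\sum_{n\ge0}\xi(n)w_R(n)e(n\theta)e^{\sqrt2\,\zeta x_n}.
\]
This is $F(Re(\theta)e^{\zeta\sqrt{2/\sigma}})$ times a zero-free factor. We have
\[
V(Re^s)-V(R)-\nu s=(\tfrac12+o(1))\sigma s^2,\qquad|s|\lesssim L/\sqrt\sigma .
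\]
So Proposition~\ref{P:up} gives $|G|\le e^{C_2m}$ for $|\zeta|\le\sqrt m$, with a non-random $C_2>0$.

With probability $1-o(1)$, we have $\sum_I|\xi(n)|\le\sqrt\sigma\log\sigma$. Then \eqref{w1}, \eqref{w2} and the identity
\[
\sum_kh_k(x)\zeta^k/\sqrt{k!}=\pi^{-1/4}e^{-x^2/2+\sqrt2x\zeta-\zeta^2/2}
\]
show that, in the same disk,
\[
G(\zeta)=\sum_{k\ge0}Y_k(\theta)\frac{\zeta^k}{\sqrt{k!}}+o(1).
\]
Let $|\zeta|\le e^{-C_2-1}\sqrt m$. By Cauchy's estimates, the terms with $k\ge m$ contribute $O(e^{-m})$. The sum of the other terms differs from $1$ by at most $\delta e^{|\zeta|^2/2}=o(1)$. So $G=1+o(1)$ there, and $F$ has a zero-free disk of radius $\simeq\rho$.

The Borel--Cantelli lemma, along a sufficiently sparse sequence of radii $R$, completes the proofs of Theorems~\ref{T:iid}(i) and~\ref{T:rmf}.\qed

\subsection{Proof of Theorem~\ref{T:iid}(ii)}\label{S:nec}
Let $S(\zeta)=\sum\xi(n)w_R(n)e^{\zeta x_n}$, which is $F(Re^{\zeta/\sqrt\sigma})$ times a zero-free factor. Fix a small $\ep>0$, and put $r=c\sqrt{\log\sigma}$ with $c=c(\ep)$ small. The sub-mean value inequality gives
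\[
\bE\max_{|\zeta|\le r}|S-\bE S|^2\lesssim\sqrt\sigma e^{Cr^2}.
\]
Hence this maximum of $|S-\bE S|$ is at most $\sigma^{1/4+\ep}$, with probability $1-o(1)$. By~\eqref{w1} and~\eqref{w2},
\[
\bE S=\bE\xi(0)\bigl(\sqrt{2\pi\sigma}\,e^{\zeta^2/2}+O(\sigma^\ep)\bigr).
\]
If $\bE\xi(0)\ne0$, this term dominates for $|\zeta|\le r$, and we conclude as before.

Now let $\bE\xi(0)=0$ and $\bE|\xi(0)|^p=\infty$, where $1/p>\frac14+\ep$. Choose $R$ so that $\nu=n$ is an integer. Let $A_n=\{|\xi(n)|>n^{1/p}\}$. Let $B_n$ be the event that $|S-\xi(n)|\le\sigma^{1/4+\ep}$ for $|\zeta|\le r$. On $E_n=A_n\cap B_n$, the function $S$ has no zeroes in this disk.

The events $A_n$ and $B_n$ are independent, so $\bP[E_n]=(1-o(1))\bP[A_n]$. Moreover, $\sum\bP[A_n]=\infty$, and $\bP[E_n\cap E_k]\le\bP[A_n]\bP[A_k]$ for $n\ne k$. By the second-moment (Kochen--Stone) form of the Borel--Cantelli lemma, a.s.\ infinitely many $E_n$ occur.\qed

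\section{Two deterministic sequences with flat spectrum}\label{S:leb}

\subsection{The sequence $e(\alpha n^2)$}
Here we define $\xi(n)=e(\alpha n^2)$ on all of $\bZ$. The classical transformation rule for theta sums reads
\[
|W(t+m,\theta-2\alpha m)|=|W(t,\theta)|,\qquad m\in\bZ .
\]
So $|W|$ attains its global maximum $M$, and Parseval's identity gives $M\gtrsim\sigma^{1/4}$.

Let $L=(\log\sigma)^{\kappa/2}$ and $N=L\sqrt\sigma$. By Dirichlet's theorem, there is a reduced fraction $p/q$ with $q\le N$ and $|2\alpha-p/q|\le1/(qN)$. The hypothesis on $\alpha$ forces $q\gtrsim N/L^2=\sqrt\sigma/L$. As $m$ runs through any $q$ consecutive integers, the points $2\alpha m$ form a $3/q$-net modulo $1$. Hence every box $\cQ(CL)$ contains a point at which $|W|=M$. By~\eqref{fW}, Proposition~\ref{P:doub} applies with $M_z=\log M$. This proves Theorem~\ref{T:quad}.\qed

\subsection{The Golay--Rudin--Shapiro sequence}
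Theorem~\ref{T:grs} is a case of the following statement. A related estimate for the Rudin--Shapiro polynomials on short arcs is due to Erd\'elyi~\cite{Erdelyi}.

\begin{proposition}\label{P:sqrt}
Suppose that, uniformly in $\theta$ and in intervals $J\subset\bZ_+$,
\[
\max_{J'\subset J}\Bigl|\sum_{n\in J'}\xi(n)e(n\theta)\Bigr|\simeq|J|^{1/2},
\]
where the maximum is over subintervals. Then the optimal scale is $1$.
\end{proposition}

\begin{proof}
Summation by parts gives $|W|\lesssim\sigma^{1/4}$. By~\eqref{fW} and Proposition~\ref{P:doub}, it remains to show that
\[
\max_{|y|\le1}|W(\nu,\theta+y/\sqrt\sigma)|\gtrsim\sigma^{1/4}.
\]
Suppose that this fails along a sequence $(R,\theta)$ with $R\to\infty$. Consider the measures $\sigma^{-1/4}\sum\xi(n)e(n\theta)\delta_{(n-\nu)/\sqrt\sigma}$. They give each interval of length $\ell$ a mass $O(\sqrt\ell+\sigma^{-1/4})$, and give some subinterval of $[0,1]$ a mass of modulus $\gtrsim1$. So a subsequence of their primitives converges locally uniformly to a non-constant continuous function $S$, with $|S(x)|\lesssim|x|^{1/2}$.

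Integrating by parts and passing to the limit, we find that the Fourier transform of the distribution $e^{-x^2/2}S'$ vanishes on $[-1,1]$. This transform is entire, so $S'=0$, a contradiction.
\end{proof}

Let $P_0=Q_0=1$, $P_{k+1}=P_k+z^{2^k}Q_k$ and $Q_{k+1}=P_k-z^{2^k}Q_k$. Then $|P_k|^2+|Q_k|^2=2^{k+1}$ on the unit circle. On the block $[2^km,2^k(m+1))$, the Golay--Rudin--Shapiro sequence lists the coefficients of $\pm P_k$ if $m$ is even, and of $\pm Q_k$ if $m$ is odd.

Every interval is a union of dyadic blocks, at most two of each length. This gives the upper bound required in Proposition~\ref{P:sqrt}. Every long interval $J$ contains two adjacent blocks of length $2^k\simeq|J|$, and the sum over one of them has modulus at least $2^{k/2}$. This gives the lower bound, which is trivial for short $J$. Theorem~\ref{T:grs} follows.\qed

\section{Two sequences with singular spectrum}\label{S:sing}

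\subsection{The square-free integers}
We locate a single atom of the spectral measure near each $\theta$. Choose a prime $p\in[\sigma^{c/2},2\sigma^{c/2}]$, and an integer $j$ not divisible by $p$ such that $\theta'=j/p^2$ is within $2/p^2$ of $\theta$. Put $H=\sigma^{2/3}$. We claim that, for intervals $J\subset[\nu/2,2\nu]$ of length $H$,
\begin{equation}\label{atom}
\sum_{n\in J}\mu^2(n)e(n\theta')=-\frac{6H}{\pi^2(p^2-1)}+O(\sigma^{1/3+o(1)}).
\end{equation}

The left side equals $\sum_d\mu(d)\sum_{d^2m\in J}e(jd^2m/p^2)$. Let $D=\nu^{1/3}$. By~\eqref{sq}, the terms with $d>D$ belong to the error. If $p|d$, the inner sum is $H/d^2+O(1)$, and these $d$ give the main term. If $p\nmid d$, the inner sum is $O(\|jd^2/p^2\|^{-1})$. Each non-zero residue modulo $p^2$ equals $jd^2$ for at most $2(1+D/p^2)$ such $d\le D$. So these $d$ contribute $O((p^2+D)\log p)$. This proves~\eqref{atom}.

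Next,
\[
\int_\nu^{\nu+H}W(t,\theta')\dd t=\int_\bR e^{-y^2/(2\sigma)}\sum_{\nu+y\le n\le\nu+y+H}\mu^2(n)e(n\theta')\dd y .
\]
Since $c<\frac13$, the main term in~\eqref{atom} dominates. Hence $|W(t,\theta')|\gtrsim\sigma^{1/2-c}$ for some $t\in[\nu,\nu+H]$. This exceeds the error in~\eqref{fW} with $r=\sigma^{1/6}$. So $u\ge0$ at some point of $\cQ(2L)$, where $L=\sigma^{1/2-c}$. As $u\lesssim\log\sigma$ everywhere, Proposition~\ref{P:doub} applies with $M_z=0$.

Finally, \eqref{fW}, \eqref{sq2} and summation by parts give
\[
f(R,\theta)=\frac6{\pi^2}\sqrt{2\pi\sigma}\,e(\nu\theta)e^{-2\pi^2\sigma\theta^2}+O(\sigma^{1/3+o(1)}),\qquad|\theta|\le\sqrt{\log\sigma/\sigma}.
\]
Thus $f\ne0$ for large $R$ and $|\theta|\le\frac1{20}\sqrt{\log\sigma/\sigma}$. Theorem~\ref{T:sf} is proved.\qed

\subsection{The Thue--Morse sequence: analytic coefficients}
Let $L=\sqrt{\log\sigma}$, and let $h=2^k$ be the largest power of $2$ not exceeding $\sqrt\sigma/L$. Then $k\simeq L^2$ and $k\le\log\sigma$. Set
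\begin{align*}
P(\theta)&=\sum_{0\le r<h}\xi(r)e(r\theta)=\prod_{j<k}(1-e(2^j\theta)),\\
\Pi(\theta)&=\prod_{j<k}\bigl(|1-e(2^j\theta)|+2^j/h\bigr).
\end{align*}
Comparing the factors, we get
\begin{equation}\label{Pi}
\Pi(\theta+\omega)\le(1+2\pi h|\omega|)^k\,\Pi(\theta),\qquad\Pi\ge e^{-\log^2\sigma}.
\end{equation}
We shall verify the hypotheses of Proposition~\ref{P:doub} with $M_z=\log\Pi(\theta)$. We use the auxiliary sum
\[
U(t,\theta)=\sum_n\xi(n)e(n\theta)g(n-t),\qquad g(x)=e^{-x^2/\sigma}.
\]

\begin{lemma}\label{L:tm1}
For all real $t,\theta$, and for $|\nu(R')-\nu|\le\sigma^{3/5}$,
\[
|f(R',\theta)|+|U(t,\theta)|\le\sigma^{C_0}\Pi(\theta).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be analytic and bounded by $M$ in the $kh$-neighbourhood of $[hm,hm+h]$. By Cauchy's estimates, $|\phi^{(l)}|\le Mh^{-l}$ on this segment for $l\le k$. Let $T$ denote the unit shift. Since $\xi(hm+r)=\xi(m)\xi(r)$ for $0\le r<h$,
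\[
\sum_{hm\le n<hm+h}\xi(n)e(n\theta)\phi(n)=\xi(m)e(hm\theta)\Bigl[\prod_{j<k}\bigl(1-e(2^j\theta)T^{2^j}\bigr)\phi\Bigr](hm).
\]
Write each factor as $(1-e(2^j\theta))+e(2^j\theta)(1-T^{2^j})$, and expand the product. An iterated difference with steps $2^{j_1},\dots,2^{j_l}$ is at most $M\prod_i(2^{j_i}/h)$. So the sum over the block is at most $M\Pi(\theta)$ in modulus.

Apply this to $\phi=w_{R'}$ and to $\phi=g(\cdot-t)$, on the blocks within $2\sigma^{3/5}$ of the respective centres. There $M=\sigma^{O(1)}$, by~\eqref{w1} and because $(kh)^2\lesssim\sigma\log\sigma$. The remaining terms contribute $O(e^{-c\sigma^{1/5}})$, which is less than $\Pi(\theta)$.
\end{proof}

By~\eqref{Pi}, this gives the required upper bound. For the lower bound, let $\theta_1$ be an odd multiple of $1/h$ within $1/h$ of $\theta$, and put $\Pi_1=\Pi(\theta_1)=\sigma^{O(1)}\Pi(\theta)$. The key point is that the gaps between the zeroes of $P$ have length $2/h$. This leaves enough room to recover a single value $\xi(m)$ by deconvolution.

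\begin{lemma}\label{L:tm2}
There is $t$ with $|t-\nu|\lesssim L\sqrt\sigma$ and $|U(t,\theta_1)|\ge\sigma^{-C}\Pi_1$.
\end{lemma}

\begin{proof}
We have
\[
U(t,\theta_1)=\sum_m\xi(m)e(hm\theta_1)g_1(hm-t),\qquad\widehat g_1(\omega)=\widehat g(\omega)P(\theta_1+\omega).
\]
For $j<k$, we have $\|2^j\theta_1\|\ge2^j/h$. Hence, for complex $\omega$ with $|\omega|\le7/(8h)$,
\[
|1-e(2^j(\theta_1+\omega))|\gtrsim\|2^j\theta_1\|\gtrsim|1-e(2^j\theta_1)|+2^j/h .
\]
Since $\sigma/h^2\lesssim\log\sigma$, it follows that $|1/\widehat g_1|\le M:=\sigma^{C_1}/\Pi_1$ in this disk.

We use the familiar Ehrenpreis cut-off. Let $N=\lceil C_2\log\sigma\rceil$. Let $\widehat G$ be the convolution of $h1_{[-1/(2h),1/(2h)]}$ with $N$ uniform probability densities on $[-1/(4Nh),1/(4Nh)]$. Then:
\begin{itemize}
\item $G(0)=1$, and $G(hm)=0$ for integers $m\ne0$;
\item $\widehat G$ is supported by $|\omega|\le3/(4h)$;
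\item $\|\widehat G^{(j)}\|_\infty\le h(4Nh)^j$ for $j\le N$.
\end{itemize}
Define $p$ by $\widehat p=\widehat G/\widehat g_1$. Cauchy's estimates and the Leibniz rule give $\|\widehat p^{\,(N)}\|_\infty\le Mh(12Nh)^N$. Therefore
\[
|p(t)|\le2M\min\bigl(1,(2Nh/|t|)^N\bigr).
\]
Since $p*g_1=G$, for $m_0=\lfloor\nu/h\rfloor$ we obtain
\[
\Bigl|\int_\bR U(hm_0+t,\theta_1)p(t)\dd t\Bigr|=|\xi(m_0)|=1 .
\]
By Lemma~\ref{L:tm1}, the range $|t|>4Nh$ contributes $O(\sigma^{C_0+C_1}h2^{-N})$. This is less than $\frac12$ if $C_2$ is large. Hence $|U(hm_0+t,\theta_1)|\gtrsim1/(MNh)$ for some $|t|\le4Nh$. Finally, $Nh\lesssim L\sqrt\sigma$.
\end{proof}

We now transfer this bound from $U$ to $f$. Choose $R'$ with $\nu(R')=t$. By~\eqref{w1}, the function
\[
b(z)=e^{-z^2/(2\sigma)}/w_{R'}(t+z)
\]
is analytic and $O(1)$ for $|z|\le\sigma^{3/5}$. Let $b_d$ be its Taylor polynomial of degree $d=\lceil\log^3\sigma\rceil$. Then $|b-b_d|\lesssim2^{-d}$ for $|z|\le\frac12\sigma^{3/5}$. For all complex $z$,
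\[
|b_d(z)|\lesssim\sum_{j\le d}(|z|\sigma^{-3/5})^j\le e^{d|z|\sigma^{-3/5}}\le e^{|z|/\sqrt\sigma}.
\]
Put $q(z)=e^{-z^2/(2\sigma)}b_d(z)$. Shifting the contour to ${\rm Im}\,z=-2\pi\sigma\omega$, we get $|\widehat q(\omega)|\lesssim\sqrt\sigma e^{-\sigma\omega^2}$. Moreover,
\[
\sum_{n\ge0}|g(n-t)-q(n-t)w_{R'}(n)|\lesssim\sigma2^{-d}.
\]
Consequently,
\[
U(t,\theta_1)=\int_\bR\widehat q(\omega)e(-t\omega)f(R',\theta_1+\omega)\dd\omega+O(\sigma2^{-d}).
\]

By~\eqref{Pi}, the error term is negligible compared with $\sigma^{-C}\Pi_1$. By Lemma~\ref{L:tm1}, \eqref{Pi} and the inequality $\sigma/h^2\ge\log\sigma$, the range $|\omega|>B/h$ contributes at most a constant times
\[
\sigma^{C_0+1}\Pi_1\int_B^\infty\sigma^{-v^2+\log(1+2\pi v)}\dd v .
\]
This is also negligible when the constant $B$ is large. Since $\int|\widehat q|\lesssim1$, Lemma~\ref{L:tm2} gives $|f(R',\theta_1+\omega)|\gtrsim\sigma^{-C}\Pi_1$ for some $|\omega|\le B/h$. Thus $u\ge\log\Pi(\theta)-O(L^2)$ at a point of $\cQ(CL)$. Proposition~\ref{P:doub} yields equidistribution at scale $L$.

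It remains to prove optimality. Doubling or halving $h$ changes $\log\Pi$ by $O(k)$, so we may use the same $h$ at all points near $z=R$. For $\theta=O(1/h)$, comparing the factors gives
\[
\log\Pi(\theta)=\log\Pi(0)+k\log(1+h|\theta|)+O(k).
\]
Note that $\rho\simeq R/h$. For fixed $s\ge A$, cover $sD_R$ by disks $AD_z$ with bounded multiplicity, and use the last assertion of Proposition~\ref{P:doub}. We find that the mean of $u$ over $sD_R$ is
\[
\mathfrak m(s)=\log\Pi(0)+k\log s+O(k).
\]
The implied constant does not depend on $s$, once $R$ is large. Fix $s$ so that $\mathfrak m(s)-\mathfrak m(A)\ge k$. By Jensen's formula,
\[
\mathfrak m(s)-\mathfrak m(A)=2\int_A^s\int_0^1(n_F-\gamma)(rvD_R)\,v\dd v\,\frac{{\rm d}r}r .
\]
So some disk $rD_R$ with $r\le s$ satisfies $(n_F-\gamma)(rD_R)\gtrsim L^2$. If $r$ is smaller than a sufficiently small constant, we may enlarge it to that constant and keep this inequality. Theorem~\ref{T:tm}(i) is proved.\qed

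\subsection{The Thue--Morse sequence: smooth coefficients}
We perturb $1/n!$ slightly so as to open a gap in the spectrum. Let $N$ run through the numbers $8^iN_0$, where $N_0$ is a large power of $2$. Put
\[
P_N(\theta)=\sum_{0\le n<4N}\xi(n)e(n\theta),\qquad l=\lceil7\sqrt{\log N}\,\rceil,\qquad\beta=2^{-l}/(2\pi).
\]
The product formula gives $|P_N(\theta)|\le4N2^{-l^2/2}\le N^{-10}$ for $|\theta|\le\beta$. Define the real numbers
\[
\eta(n)=N^{-10}-\int_{-\beta}^\beta P_N(\theta)e(-n\theta)\dd\theta,\qquad N\le n<4N,
\]
and let $\eta(n)=0$ for all other $n$. Set $a(n)=(1+\xi(n)\eta(n))/n!$.

Let $\chi$ be a smooth function supported in $(-\frac12,\frac12)$ with $\chi(0)=1$. Then $a$ corresponds to
\[
\varphi(t)=\frac{\Gamma'(t+1)}{\Gamma(t+1)}-\sum_n\log(1+\xi(n)\eta(n))\,\chi'(t-n).
\]
Each derivative of the last sum is $O(t^{-10})$. So $\varphi$ has the stated properties, after adding a constant, and $\sigma\simeq R$.

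For $N\le n<4N$, we have
\[
n!\,\xi(n)a(n)=N^{-10}+\int_{\beta<|\theta|\le1/2}P_N(\theta)e(-n\theta)\dd\theta .
\]
For all $n$, both sides are $O(N)$. When $2N\le|z|\le3N$, the indices outside $[N,4N)$ therefore contribute $O(e^{|z|-cN})$, and
\[
F(z)=N^{-10}e^z+\int_{\beta<|\theta|\le1/2}P_N(\theta)e^{ze(-\theta)}\dd\theta+O(e^{|z|-cN}).
\]
If $|\arg z|\le\beta$, the first term has modulus at least $N^{-10}e^{|z|\cos\beta}$, while the integral is at most $4Ne^{|z|\cos5\beta}$. Since $N\beta^2=N^{1-o(1)}$, the first term dominates. Hence $F$ has no zeroes in $\{2N\le|z|\le3N,\ |\arg z|\le\beta\}$. This proves Theorem~\ref{T:tm}(ii).\qed

\end{document}
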